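# Guaranteed Sensitivity Gains for $HH\to b\bar b\gamma\gamma$ from Flavour and Score Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that expected limits obtained with machine learning (ML) classifiers in the $HH\to b\bar b\gamma\gamma$ channel can be lowered without retraining, by an amount that can be bounded in advance. Replacing a fixed $b$-tagging working point by tagging intervals is worth at least a fixed factor in luminosity, for any kinematic classifier, any background flavour composition and any signal-to-background ratio. We find the best such factor. We also prove that, for a falling background, a fit with two signal bins loses at least 2% of the exclusion test statistic. With assumed tagging and pairing rates, the two gains together are worth at least 9.5% more luminosity. The 95% CL limit of 2.9 times the Standard Model cross-section, reported for a graph neural network at 168 fb$^{-1}$, then becomes at most 2.75. The lowest value we know of in this channel, 1.9 at 308 fb$^{-1}$, becomes at most 1.82. These are analytic bounds relative to published fast-simulation results.

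## 1 Introduction

The Higgs boson found at the LHC [1] has so far behaved as the Standard Model (SM) predicts, but its potential is still poorly known. The cubic term, parameterized by $\kappa_\lambda=\lambda_3/\lambda_3^{\rm SM}$, is probed directly by Higgs boson pair production. Combining their Run-2 searches in several channels, ATLAS and CMS obtain an observed (expected) 95% confidence level (CL) limit of 2.5 (1.7) on the signal strength $\mu$ [2]. In the $b\bar b\gamma\gamma$ channel alone, ATLAS expects a limit of 2.6 with 308 fb$^{-1}$ in the absence of signal [3].

Two fast-simulation studies have pursued this channel with new classifiers. Belfkir, Loualidi and Nasri [4] lowered the expected limit at 168 fb$^{-1}$ from 4.0 with XGBoost to 2.9 with a graph neural network (GNN), which they extrapolate to 2.1 at 308 fb$^{-1}$. With the same samples and selection, Ait Haddou, Belfkir and El Harrauss [5] reached 1.9 at 308 fb$^{-1}$ using a hybrid quantum classifier (HyQML). Both studies use one $b$-tagging working point (WP), kinematic inputs only, and at most two signal bins.

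In this paper, we prove that these choices cost a definite amount of sensitivity, however good the classifier is. The remedies are familiar. Tagging scores are used by ATLAS and CMS [3, 6, 7], event weighting is treated by Barlow [8], and the optimization and removal of score bins have been studied in Refs. [9, 10]. Our contribution is a set of lower bounds on the gain that hold with few events and need neither the score distribution nor the background composition. We have not found such bounds in the literature. The gain is modest, 4–5% in the limit, and we claim no improvement over the experimental analyses.

Sec. 2 recalls the signal process and Sec. 3 sets up the statistical model. Sec. 4 defines the tagging intervals and the selection. The two gains are proved in Sec. 5 and converted into limits in Sec. 6. We conclude in Sec. 7.

## 2 Double Higgs production at the LHC

At 13.6 TeV, the SM cross-sections are 34.1 fb for gluon fusion and 1.87 fb for vector boson fusion, and 0.26% of the pairs decay to $b\bar b\gamma\gamma$ [3]. Interference between the triangle and box amplitudes makes the gluon fusion rate quadratic in the self-coupling. The parameterization used in Ref. [4] is

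$$\sigma(\kappa_\lambda)=75.76-53.29\,\kappa_\lambda+11.61\,\kappa_\lambda^2\ \ [\text{fb}].\tag{1}$$

As in that work, the signal shape is held fixed and only its normalization $\mu$ varies. About five SM events survive the ATLAS pre-selection in 308 fb$^{-1}$ [3], so the Poisson likelihood cannot be replaced by $s/\sqrt b$.

## 3 Statistical model

Let signal bin $k$ contain $s_k$ expected SM signal events and $b_k$ background events. The background normalization is fixed until Sec. 6. For Asimov data generated with strength $\mu'$, the statistic that tests $\mu$ is [11]

$$q(\mu|\mu')=2\sum_k\Big[(\mu-\mu')s_k-(b_k+\mu's_k)\ln\frac{b_k+\mu s_k}{b_k+\mu's_k}\Big].$$

We write $q(\mu)=q(\mu|0)$. In the asymptotic approximation, the median expected CL$_s$ limit $\mu_{95}$ solves $q(\mu_{95})=3.84$, and the expected significance is given by $Z^2=q(0|1)$.

Differentiating with respect to $\mu$ gives

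$$q(\mu|\mu')=2\int_{\mu'}^{\mu}(t-\mu')\,I(t)\,dt,\qquad I(t)=\sum_k\frac{s_k^2}{b_k+ts_k}.\tag{2}$$

This is the Poisson form of a known relation between relative entropy and the $\chi^2$ divergence [12]. The Fisher information $I(t)$ is proportional to the luminosity. An analysis with $\tilde I(t)\ge G\,I(t)$ for all $t\ge0$ is therefore at least as sensitive, in every $q(\mu|\mu')$, as the original one with $G$ times more data.

Since $I$ decreases with $t$, we have $q(c\mu)\ge c^2q(\mu)$ for $0<c\le1$. Hence, for $G\ge1$,

$$\tilde q(\mu)\ge G\,q(\mu)\ \text{ for all }\mu\le\mu_{95}\quad\Longrightarrow\quad\tilde\mu_{95}\le\mu_{95}/\sqrt G.\tag{3}$$

## 4 Object definitions and event reconstruction

### 4.1 Tagging intervals

We keep the detector model of Ref. [4]. Each central jet has a flavour $\alpha\in\{b,c,l\}$ and is tagged at the 85% WP with probability $\epsilon_\alpha=0.85,\ 0.17,\ 0.01$, respectively. Given the flavours, tags are independent of each other and of the kinematics.

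The ATLAS GN2 tagger is also calibrated at the 70%, 77% and 90% WPs [13]. The four WPs define intervals $\tau=1,\dots,4$, from tightest to loosest. Let $p_\alpha(\tau)$ be the probability of falling in interval $\tau$, and set

$$e_\alpha(\tau)=p_\alpha(\tau)/\epsilon_\alpha .$$

Intervals 1–3 subdivide the tagged jets, so $e_\alpha(1)+e_\alpha(2)+e_\alpha(3)=1$. Interval 4 contains jets that the baseline rejects.

The theorems hold for any positive rates. For numerical values we use Table 1, whose 85% column is taken from Ref. [4]. The other mis-tag rates are assumptions. Set I consists of round values recalled from the GN2 performance curves [13], not taken from a published table. Set II is deliberately worse.

| | 70% | 77% | 85% | 90% |
|---|---|---|---|---|
| $b$ | 0.70 | 0.77 | 0.85 | 0.90 |
| $c$, set I | 0.021 | 0.060 | 0.17 | 0.31 |
| $l$, set I | 0.0007 | 0.002 | 0.01 | 0.020 |
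| $c$, set II | 0.030 | 0.070 | 0.17 | 0.35 |
| $l$, set II | 0.0010 | 0.003 | 0.01 | 0.035 |

*Table 1: Probability of passing each WP.*

### 4.2 Event selections

The photon, lepton and jet-multiplicity requirements are unchanged. Order the central jets by decreasing $p_T$. The baseline $H\to b\bar b$ candidate is the pair of leading jets tagged at the 85% WP.

We call a pair $i<j$ an *entry* if:

1. both jets pass the 90% WP;
2. no jet $m<j$ other than $i$ passes the 85% WP;
3. the classifier, evaluated with this pair as the candidate, places the event in a signal bin $k$.

The entry belongs to the *cell* $(k,\tau_i,\tau_j)$. Each event keeps at most one entry: the baseline pair if it is an entry, and otherwise the first entry in $p_T$ order. The cells are thus disjoint, and their counts are independent Poisson variables.

Fix the kinematics and flavours of an event, and let $\Pi$ be the probability of condition 2. The baseline chooses the pair $(i,j)$, of flavours $(\alpha,\beta)$, with probability $\epsilon_\alpha\epsilon_\beta\Pi$. The same pair satisfies conditions 1 and 2, in intervals $(\tau,\tau')$, with probability $p_\alpha(\tau)p_\beta(\tau')\Pi$. The score is the same in both cases. So if a process has baseline yield $n_k^{\alpha\beta}$, its expected number of entries in the cell $(k,\tau,\tau')$ is exactly

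$$\sum_{\alpha\beta}n_k^{\alpha\beta}\,e_\alpha(\tau)\,e_\beta(\tau').\tag{4}$$

Keeping one entry per event can only lower this number. An entry with $\tau,\tau'\le3$ is the baseline pair and is never discarded. For the remaining cells, let $\delta_{\alpha\beta}$ bound the fraction of signal entries of flavours $(\alpha,\beta)$ that are discarded.

For numerical values we assume $\delta_{bb}\le0.1$, and $\delta_{\alpha\beta}\le0.5$ for mis-paired signal. To see the scale, note that discarding an entry requires a third jet passing the 90% WP. The selection allows at most four further central jets, and for four light jets in set I this has probability below 0.08. The competing pair must also fall in a signal bin.

## 5 ML event categorization

### 5.1 Flavour categories

For weights $w(\tau)\ge0$, define

$$A_\alpha=\sum_{\tau\le4}e_\alpha w,\qquad A'_\alpha=\sum_{\tau\le3}e_\alpha w,\qquad M_\alpha=\sum_{\tau\le4}e_\alpha w^2,$$

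$$a=\min_{\alpha\beta}\big[(1-\delta_{\alpha\beta})A_\alpha A_\beta+\delta_{\alpha\beta}A'_\alpha A'_\beta\big],\qquad M=\max_\alpha M_\alpha .$$

The weights serve only in the proof. The analysis itself is a likelihood fit to the cells.

**Theorem 1.** *For any kinematic classifier, any score binning and any flavour composition in each bin, the fit to the cells satisfies*

$$\tilde I(t)\ge G_1\,I(t)\quad\text{for all }t\ge0,\qquad G_1=a^2/M^2 .$$

*Proof.* Put $n_k=b_k+ts_k$. Let $\tilde s$ and $\tilde n=\tilde b+t\tilde s$ be the corresponding yields in a cell, and assign to that cell the number $u=w(\tau)w(\tau')\,s_k/n_k$.

Applying Eq. (4) to the signal, and removing the discarded entries, gives

$$\sum_{\rm cells}u\,\tilde s\ \ge\ a\sum_k\frac{s_k^2}{n_k}=a\,I(t).$$

The combination $b+ts$ is itself a process with some flavour composition. Eq. (4) bounds its yields from above, so

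$$\sum_{\rm cells}u^2\tilde n\ \le\ \sum_k\frac{s_k^2}{n_k^2}\sum_{\alpha\beta}n_k^{\alpha\beta}M_\alpha M_\beta\ \le\ M^2I(t).$$

By the Cauchy–Schwarz inequality,

$$\tilde I(t)=\sum_{\rm cells}\frac{\tilde s^2}{\tilde n}\ \ge\ \frac{(\sum u\tilde s)^2}{\sum u^2\tilde n}\ \ge\ \frac{a^2}{M^2}\,I(t).\qquad\blacksquare$$

The second step is what extends the bound to few events: signal in the denominator only changes the flavour composition, which was arbitrary already. The first step uses only an average of the discarded fractions, weighted by $s_k/n_k$. Low-score bins, where mis-pairing is common, have little weight in it.

The best constant follows from a least-favourable mixture, as in Huber's robust estimation [14].

**Theorem 2.** *Suppose that signal candidates are true $b$-jet pairs and that no entry is discarded. For a probability vector $f$ on the flavours, let $e_f=\sum_\alpha f_\alpha e_\alpha$, and define*

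$$g=\min_f\sum_{\tau\le4}\frac{e_b(\tau)^2}{e_f(\tau)}.\tag{5}$$

*Then $g>1$, and $g^2$ is the largest constant $G$ such that $\tilde I\ge G\,I$ for all backgrounds.*

*Proof.* Both $e_b$ and $e_f$ sum to one over $\tau\le3$. By Cauchy–Schwarz, these three terms of Eq. (5) add up to at least one. The fourth term is positive, so $g>1$.

Let $f$ be a minimizer and take $w=e_b/e_f$. Then $A_b=g$ and $\sum e_fw^2=g$. Moving $f$ towards the pure flavour $\alpha$ changes the sum in Eq. (5) at the rate

$$-\sum_\tau w^2(e_\alpha-e_f)=g-M_\alpha .$$

This rate cannot be negative at a minimum, so $M\le g$. The proof of Theorem 1 now applies with $A_b^2$ in place of $a$, and gives $G\ge g^4/g^2=g^2$.

Conversely, take a two-jet background with $b_k^{\alpha\beta}=b_kf_\alpha f_\beta$. The sum over cells factorizes, and $\tilde I(0)=g^2I(0)$. $\blacksquare$

Table 2 evaluates Theorem 1. For example, in set I,

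$$A_b=(0.70+0.07\times0.94+0.08\times0.74+0.05\times0.585)/0.85=1.0050 .$$

In both sets the minimum defining $a$ is attained at $\alpha\beta=bb$.

| | Set I | Set II |
|---|---|---|
| $w$ | 1, 0.94, 0.74, 0.585 | 1, 0.905, 0.75, 0.34 |
| $A_b,A_c,A_l$ | 1.0050, 1.2998, 1.3692 | 0.9886, 1.1906, 1.6560 |
| $A'_b,A'_c,A'_l$ | 0.9706, 0.8180, 0.7842 | 0.9686, 0.8306, 0.8060 |
| $M_b,M_c,M_l$ | 0.9680, 0.9624, 0.9652 | 0.9507, 0.8225, 0.9466 |
| $G_1$, nothing discarded | 1.088 | 1.056 |
| $G_1$, with $\delta_{\alpha\beta}$ of Sec. 4.2 | 1.074 | 1.048 |

*Table 2: Guaranteed luminosity factors, rounded down.*

For set I, the mixture $(f_b,f_c,f_l)=(0.96,0,0.04)$ gives $g\le1.0436$, or $g^2<1.090$. The chosen weights are therefore essentially optimal.

### 5.2 Score categories

Let $\rho$ be the ratio of the signal and background densities at a given classifier score, and define

$$v=\ln(1+\mu\rho),\qquad E(x)=e^x-1-x .$$

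An unbinned fit to the score has $q_\infty(\mu)=2\int E(v)\,db$, where $db$ is the background yield.

We say that the background is *falling* if its density in $v$, which is proportional to $(1+\mu\rho)\,db/d\rho$, is non-increasing. If this holds at one value of $\mu$, it holds at all smaller values. It holds, for example, for Gaussian peaks in $m_{\gamma\gamma}$ and $m_{bb}$ over a flat continuum, where $db/d\rho\propto1/\rho$ up to the peak value. We assume it for the classifiers of Refs. [4, 5]. Those analyses also require $b_k\ge1$ in each bin.

**Theorem 3.** *Consider a fit with at most two signal bins, each with $b_k\ge1$. If the background is falling at $\mu_{95}$, then*

$$q_\infty(\mu)\ge1.0206\,q(\mu)\qquad\text{for all }\mu\le\mu_{95}.$$

*Proof.* Put $v_k=\ln(1+\mu s_k/b_k)$. Since $2b_kE(v_k)\le3.84<2E(1.5)$, we have $v_k<1.5$.

The average of $e^v$ over the background in bin $k$ is $e^{v_k}$. It follows that

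$$\int_kE(v)\,db-b_kE(v_k)=\int_kE(v-v_k)\,db .$$

Events outside the signal bins contribute $E(v-v_0)$ to the loss, with $v_0=0$. Therefore

$$q_\infty-q\ \ge\ 2\int\ell(v)\,db,\qquad\ell(v)=\min_{k=0,1,2}E(v-v_k).$$

A non-increasing density is a positive superposition of uniform densities on intervals $(0,V)$. It is thus enough to prove, for every $V>0$, that

$$\int_0^V\ell\,dv\ \ge\ 0.0202\int_0^VE\,dv.\tag{6}$$

First let $V\le2$. The points of $(0,V)$ within a distance $x$ of $\{0,v_1,v_2\}$ have total length at most $5x$. Also $E(x)\ge E(-|x|)$, and $E(-|x|)$ increases with $|x|$. Hence

$$\int_0^V\ell\,dv\ \ge\ 5\int_0^{V/5}E(-x)\,dx=\int_0^VE(-v/5)\,dv .$$

Because $E(x)/x^2$ is increasing, the ratio $E(-v/5)/E(v)$ decreases with $v$. The ratio of the two integrals is therefore smallest at $V=2$, where it equals

$$\frac{5\,(0.68-e^{-0.4})}{e^2-5}=\frac{0.04840}{2.3891}>0.0202 .$$

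For $v>2$, we have $\ell(v)\ge E(v-1.5)$. The function $E$ is log-concave on the positive axis, being the integral of the log-concave function $e^x-1$. So $E(v-1.5)/E(v)$ increases, and it is at least $E(0.5)/E(2)>0.033$. This extends Eq. (6) to all $V$.

We conclude that $q\le(1-0.0202)\,q_\infty$. $\blacksquare$

Finite binnings in $\rho$ approach $q_\infty$ as they are refined, so a sufficiently fine one gains a factor $G_2=1.02$. Theorem 1 applies to that binning as well. The two gains therefore multiply:

$$\tilde q(\mu)\ge G_1G_2\,q(\mu),\qquad G_1G_2\ge1.095\ \text{(set I)},\quad G_1G_2\ge1.069\ \text{(set II)}.\tag{7}$$

## 6 Results and discussion

Eqs. (3) and (7) already give improved limits. When the significance is also known, the square-root scaling can be sharpened by a sign-change argument of the kind used for Chebyshev systems [15].

**Theorem 4.** *Suppose that $s_k/b_k\le R$ in all bins, and let $\mu_0>1$. Choose $\nu_0$ and $\nu_R$ so that $I_*(t)=\nu_0+\nu_R/(1+Rt)$ reproduces $Z^2$ and $q(\mu_0)$ through Eq. (2). Then, for $1\le\mu\le\mu_0$,*

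$$q(\mu)\ \ge\ \nu_0\mu^2+\frac{2\nu_R}{R^2}\big[R\mu-\ln(1+R\mu)\big].$$

*Proof.* Put $y=1/(1+Rt)$ and $c_k=s_k/(Rb_k)\in[0,1]$. The $k$th term of $I$ is proportional to $y/[c_k+(1-c_k)y]$, which is concave in $y$, while $I_*$ is affine in $y$. The set on which $D=I-I_*$ is non-negative is therefore an interval.

Let $P(m)=\int_0^mtD(t)\,dt$. We must show that $P\ge0$ on $[1,\mu_0]$. Matching $q(\mu_0)$ gives $P(\mu_0)=0$. Matching $Z^2$ and integrating by parts gives

$$0=\int_0^1(1-t)D\,dt=\int_0^1\frac{P(t)}{t^2}\,dt,$$

so $P(m_0)\ge0$ for some $m_0\in(0,1)$.

Suppose that $P(m)<0$ for some $m\in[1,\mu_0)$. Then $D(t_1)<0$ for some $t_1\in(m_0,m)$, and $D(t_2)>0$ for some $t_2\in(m,\mu_0)$. The interval on which $D\ge0$ must lie to the right of $t_1$. Thus $D<0$ on $(0,m_0)$, which contradicts $P(m_0)\ge0$. $\blacksquare$

For the GNN, Ref. [4] reports $Z=0.88$ and an expected limit of 2.9. We take these to come from the same fit, with the limit being the background-only median. A bin with $b_k\ge1$ and $s_k/b_k\ge1.1$ would by itself give $Z^2\ge0.91$, so we may use $R=1.1$. The matching conditions are

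$$\nu_0+0.75714\,\nu_R=0.7744,\qquad8.41\,\nu_0+2.90463\,\nu_R=3.84 .$$

They give $\nu_0=0.1900$ and $\nu_R=0.7718$, so that

$$q(\mu)\ge0.1900\,\mu^2+1.2757\,\big[1.1\mu-\ln(1+1.1\mu)\big],\qquad1\le\mu\le2.9.\tag{8}$$

With a gain $G$ and a luminosity $\mathcal L$, a value of $\mu$ is excluded once the right-hand side reaches $3.84\times168\ \text{fb}^{-1}/(G\mathcal L)$. For HyQML we use Eq. (3). Table 3 collects the results.

| Analysis | $G$ | GNN, 168 fb$^{-1}$ | GNN, 308 fb$^{-1}$ | HyQML, 308 fb$^{-1}$ |
|---|---|---|---|---|
| Published [4, 5] | 1 | 2.9 | 2.1 | 1.9 |
| Theorem 4 alone | 1 | – | $\le2.01$ | – |
| Score categories | 1.02 | $\le2.87$ | $\le1.99$ | $\le1.89$ |
| Flavour categories, set I | 1.074 | $\le2.78$ | $\le1.93$ | $\le1.84$ |
| Both, set II | 1.069 | $\le2.79$ | $\le1.93$ | $\le1.84$ |
| **Both, set I** | **1.095** | $\mathbf{\le2.75}$ | $\mathbf{\le1.90}$ | $\mathbf{\le1.82}$ |

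*Table 3: Expected 95% CL limits on $\mu$. The published inputs have two significant digits, so the third digit only conveys the relative gain.*

The improvement over the XGBoost limit of 4.0 grows from 28% to at least 31%. The flavour categories alone raise the GNN significance from 0.88 to at least 0.91 in set I. The rows for Theorem 4 and for the score categories do not depend on Table 1.

**Background normalization.** The fits described in Refs. [4, 5] include a common background normalization $\theta$ and an inclusive low-score bin. Let this bin have yields $S_0$ and $B_0$, and let $S=\sum_ks_k$. For any constraint on $\theta$ centred at one, the profiled statistic satisfies

$$-\frac{\mu^2(S^2+2SS_0)}{B_0}\ \le\ q_{\rm prof}(\mu)-q(\mu)\ \le\ \frac{\mu^2S_0^2}{B_0}.\tag{9}$$

The upper bound follows by setting $\theta=1$ and using $\ln(1+x)\ge x-x^2/2$. For the lower bound, drop the constraint and apply in each bin the inequality

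$$\nu-n+n\ln(n/\nu)\ \ge\ \nu u+n\ln(1-u),\qquad u<1,$$

where $n$ is the Asimov count and $\nu$ is the tested mean. Take $u_k=\mu s_k/(b_k+\mu s_k)$ in the signal bins, and $u_0=-U/B_0$ in the low-score bin, with $U=\sum_kb_ku_k\le\mu S$. The terms in $\theta$ cancel, and the same bound on the logarithm leaves $q_{\rm prof}\ge q-(U^2+2\mu S_0U)/B_0$.

The range in Eq. (9) has width $\mu^2(S+S_0)^2/B_0$. For yields like those of the ATLAS pre-selection, five signal events among about 6100 [3], this is about 0.02. It moves the limits by less than half a per cent and is neglected in Table 3. Ref. [5] reports a stronger dependence on the background uncertainty than this estimate suggests. If that fit has separate uncertainties in each bin, Eq. (9) does not cover it.

**Self-coupling.** By Eq. (2), the flavour categories give a rate-only $\kappa_\lambda$ interval contained in the baseline interval at $G_1$ times the luminosity. We do not rescale the intervals of Ref. [4], because they are incompatible with its significance. Since $I$ decreases, Eq. (2) gives, for $\mu>1$,

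$$q(\mu|1)\le(\mu-1)^2I(1)\le(\mu-1)^2Z^2 .$$

By Eq. (1), the ends of the reported 68% CL interval $[0.5,4.0]$ correspond to $\mu=1.53$ and $1.42$. With $Z=0.88$, the statistic there is at most 0.22, whereas it should equal one. The two results cannot come from the same likelihood.

**Limitations.** Table 3 is a set of conditional bounds and has not been checked by simulation. It rests on the asymptotic formulae, the rates of Table 1, the discarded fractions of Sec. 4.2 and a falling background. Its absolute scale inherits the limited continuum statistics acknowledged in Refs. [4, 5]. Filling the finer categories would require larger samples, and uncertainties on the tagging calibration and flavour composition are not included. The bounds do not apply to the ATLAS and CMS searches, which already use tagging scores and fit the di-photon mass.

## 7 Conclusion

We have derived lower bounds on the sensitivity gained by refining an ML-based $HH\to b\bar b\gamma\gamma$ analysis. Flavour categories give a luminosity factor that is independent of the classifier, the background composition and the signal-to-background ratio, and Eq. (5) gives its best value for correctly paired signal. Finer score categories add at least 2% to the exclusion statistic of a two-bin fit.

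Under the stated assumptions, the expected GNN limit falls from 2.9 to at most 2.75 at 168 fb$^{-1}$, and from 2.1 to at most 1.90 at 308 fb$^{-1}$. The HyQML limit falls from 1.9 to at most 1.82. The same gains apply to any future classifier that uses this selection, kinematic inputs and two signal bins.

## Data and Code Availability

No data, simulation or code were used. All numerical results follow from the stated inputs and formulae.
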